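\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-uniqueness for the focusing modified Kawahara equation below $H^{-1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The modified Kawahara equation is known to be locally well-posed in $H^s(\R)$ for $s\ge-\frac14$. We prove that in the focusing case it is ill-posed, in the sense of Hadamard, for every $s<-\frac14$. For a dense set of data there are two different solutions in $C([0,T];H^s)\cap L^4_{t,x}$, both of which are limits of smooth solutions. This is in contrast with the modified KdV equation, which remains well-posed well below its threshold for uniform continuity. We also prove a priori bounds for $s\ge-0.26$, which show that the ill-posedness is not caused by norm inflation. The construction chains together infinitely many modulationally unstable wave trains by means of a six-wave interaction that is absent for modified KdV.

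\vspace{.15in}\noindent{\bf AMS (MOS) Numbers:} 35Q53, 35A02, 35B30, 35R25

\vspace{.1in}\noindent{\bf Keywords:} modified Kawahara equation, non-uniqueness, sharp ill-posedness, modulational instability

\section{Introduction}

The subject of this paper is the initial-value problem (IVP) for the modified Kawahara equation
\begin{equation}\label{mk}
\left\{\begin{array}{l}
u_t+u^2u_x+\alpha u_{xxx}+\beta u_{xxxxx}=0,\quad x,t\in\R,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $u,\alpha,\beta$ are real and $\beta\ne0$. It is the cubic version of Kawahara's model for long dispersive waves \cite{Ka}. We call it \emph{focusing} if $\beta<0$ and \emph{defocusing} if $\beta>0$, after the cubic Schr\"odinger equation that governs its high-frequency wave packets. A \emph{smooth solution} is a solution in $C(\R;H^\infty)$. Every datum in $H^\infty$ generates a unique smooth solution, and its $L^2$ norm is conserved. We ask for which $s$ this flow extends continuously to $H^s(\R)$.

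For the Kawahara equation, whose nonlinearity is $uu_x$, the answer is known. Chen, Li, Miao and Wu \cite{CLMW} proved local well-posedness for $s>-\frac74$, and Chen and Guo \cite{CG} reached $s=-\frac74$. Kato \cite{Kato11} showed that the threshold is $s=-2$, and Okamoto \cite{Ok} proved norm inflation below it. For \eqref{mk}, Tao and Cui \cite{TC} obtained local well-posedness for $s\ge\frac14$. This was improved in \cite{CLMW} to $s\ge-\frac14$, with a Lipschitz solution map. Yan, Li and Yang \cite{YLY} proved global well-posedness for $s>-\frac3{22}$. For $s<-\frac14$, Yan and Li \cite{YL} proved a weak form of ill-posedness, which concerns the regularity of the solution map and not its continuity. See \cite{Kw} for a survey. The range between $-\frac14$ and the scaling exponent $-\frac32$ was left open.

Weak ill-posedness does not settle the question. The solution map of the modified KdV equation is not uniformly continuous below $H^{1/4}$ \cite{KPV01,CCT}. Nevertheless Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved, for both signs, that this equation is well-posed for all $s>-\frac12$. Their proof uses complete integrability. Methods that do not use it give a priori bounds below such thresholds \cite{CHT,IMT}, but no uniqueness or continuity. Our main result shows that for the focusing equation \eqref{mk} both of these properties fail as soon as $s<-\frac14$.

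\begin{thm}\label{main}
Let $\beta<0$ and $\alpha\in\R$. There exist $u_0\in\bigcap_{s<-1/4}H^s(\R)$, a time $T>0$, and two sequences $u_n^+,u_n^-$ of smooth solutions with data in $C_0^\infty$ such that, for every $s<-\frac14$:
\begin{itemize}
\item[(i)] both $u_n^+(0)$ and $u_n^-(0)$ converge to $u_0$ in $H^s$;
\item[(ii)] $u_n^\pm$ converges in $C([0,T];\mathcal D')$ and in $L^4_{loc}([0,T]\times\R)$ to a distributional solution
$$u^\pm\in C([0,T];H^s(\R))\cap L^4([0,T]\times\R)$$
of the IVP \eqref{mk};
\item[(iii)] $u^+(t_k)\ne u^-(t_k)$ along a sequence $t_k\downarrow0$.
\end{itemize}
The set of such $u_0$ is dense in $H^s(\R)$ for every $s<-\frac14$.
\end{thm}

Thus for $s<-\frac14$ the flow has no continuous extension to any ball of $H^s$, on any time interval, even as a map into $C([0,T];\mathcal D')$. Together with \cite{CLMW}, this shows that \emph{the focusing IVP \eqref{mk} is locally well-posed in $H^s(\R)$ if and only if $s\ge-\frac14$.} The second theorem provides the compactness needed in (ii). It also shows that norms remain under control just below the threshold.

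\begin{thm}\label{apriori}
Let $\beta\neq0$ and $R>0$. There are $T,C>0$ such that every smooth solution with $\|u(0)\|_{H^{-0.26}}\le R$ satisfies
$$\|u\|_{L^4([0,T]\times\R)}\le C,\qquad \sup_{0\le t\le T}\|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}\quad(-0.26\le s\le0).$$
\end{thm}

We do not decide whether the defocusing equation is well-posed below $H^{-1/4}$.

The proof of Theorem \ref{main} rests on an iteration. Given two nearby states, we realize them as later states of two solutions whose data are much closer to each other. For this we add a wave train of high frequency. It is small in $H^s$ precisely because $s<-\frac14$, and its modulational instability \cite{BF} amplifies a tiny difference in the data. While the train passes over the given state, two packets of still higher frequency collide on top of it. The collision converts the amplified difference into the prescribed low-frequency difference. Its coefficient, computed in \eqref{mu}, is nonzero for \eqref{mk} and vanishes for modified KdV. All the added waves then leave in one direction and have no further influence.

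Several ideas are borrowed. The use of Schr\"odinger wave packets to produce instability comes from \cite{KPV01,CCT}, and that of high-order approximate solutions from Grenier \cite{Gr}. The collision is treated by weakly nonlinear geometric optics \cite{HK}. The link between nontrivial resonant interactions and non-integrability goes back to Zakharov and Schulman \cite{ZS}. Non-uniqueness through a cascade from infinitely high frequencies was obtained for the Navier--Stokes equations, by a different mechanism, in \cite{CP,CDP}. For periodic KdV type equations, non-unique singular solutions have been built by convex integration \cite{GMPR}. The solutions constructed here are limits of exact smooth solutions.

Section 2 contains the basic estimates and states the iteration step, which is proved in Sections 3 and 4. Both theorems are proved in Section 5.

\section{Linear and stability estimates for the modified Kawahara equation}

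We start with notation. If $\beta<0$, a reflection in $x$, a rescaling of $t$ and $u$, and a renaming of $\alpha$ turn \eqref{mk} into
\begin{equation}\label{eq}
\Res u:=u_t+i\omega(D)u-\partial_x(u^3)=0,\qquad \omega(\xi)=\xi^5+\alpha\xi^3,\quad D=-i\partial_x .
\end{equation}
If $\beta>0$ one obtains the same equation with the opposite sign of the nonlinearity. We work with \eqref{eq}, for which high frequencies travel to the right. Constants may depend on $\alpha$. We write $W(t)=e^{-it\omega(D)}$, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. The Littlewood--Paley projections are $P_K$, $K=1,2,4,\dots$, where $P_1$ contains all low frequencies. We fix an even $\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$.

The van der Corput lemma, Bernstein's inequality and the $TT^*$ argument give the standard bounds (see \cite{KPV91})
\begin{equation}\label{disp}
\begin{aligned}
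\|W(t)P_K\phi\|_\infty&\lesssim\min(K,K^{-3/2}|t|^{-1/2})\|\phi\|_1\quad(|t|\le1),\\
\|W(t)P_K\phi\|_{L^4([0,1];L^\infty)}&\lesssim K^{-3/4}\|\phi\|_2 .
\end{aligned}
\end{equation}
Summing in $K$ gives $\|\partial_xW(t)\|_{L^1\to L^\infty}\lesssim|t|^{-2/5}$. Hence, if $z_t+i\omega(D)z=\partial_xF+G$ on an interval $I\ni t_0$ with $|I|\le1$, then
\begin{equation}\label{str}
\|z\|_{L^2_IL^\infty}\lesssim\|z(t_0)\|_{H^{-2/3}}+\|F\|_{L^2_IL^1}+\|G\|_{L^1_IH^{-2/3}} .
\end{equation}

The first lemma is a form of Kato's smoothing estimate \cite{Kato83}. It allows us to discard whatever has moved far to the right.

\begin{lemma}\label{cut}
Let $u$ be a smooth solution with $\|u\|_2\le R$, where $R\ge1$. Let $\bar u$ be the solution with $\bar u(t_0)=\chi u(t_0)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $x\le X$ and $\chi=0$ for $x\ge X+1$. Then
$$\|e^{-x}(u-\bar u)(t)\|_2\le Re^{CR^4-X},\qquad t_0\le t\le t_0+2.$$
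\end{lemma}

\begin{proof}
Put $z=e^{-x}(u-\bar u)$ and $Q=u^2+u\bar u+\bar u^2$. The usual truncation of the weight \cite{Kato83} shows that $z(t)\in H^\infty$ for $t\ge t_0$. We have
$$z_t+(\partial_x+1)^5z-\alpha(\partial_x+1)^3z=(\partial_x+1)(Qz),$$
and so
$$\tfrac12\tfrac d{dt}\|z\|_2^2+5\|z_{xx}\|_2^2\le C\|z\|_{H^1}^2+\|Q\|_1\|z\|_\infty(\|z\|_\infty+\|z_x\|_\infty)\le CR^2\|z\|_2\|z\|_{H^2}.$$
Thus $\frac d{dt}\|z\|_2^2\le CR^4\|z\|_2^2$.
\end{proof}

Next we need stability near an approximate solution, with the exact exponential rate. The plain energy estimate would lose a factor $2$ in the rate, which we cannot afford.

\begin{lemma}\label{stab}
Let $I=[t_0,t_0']$ with $|I|\le1$, let $M$ be large, and put $\theta=Mx-\omega(M)t$. Suppose that $U\in C^1(I;H^\infty)$ is real and $3U^2=2\re(be^{2i\theta})+q$, where $\widehat b(t)$ is supported in $[-1,1]$ and
$$M|b|\le\lambda,\qquad \|\widehat b\|_1+M^{-4}\|\widehat b_t\|_1\lesssim1,\qquad \int_I(\|q_x\|_\infty+\|U\|_\infty^2)\,dt\lesssim1.$$
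Let $u$ be a smooth solution, and put
$$N=1+\sup_I(\|U\|_2+\|U\|_{W^{1,\infty}}),\qquad \varrho=e^{\lambda|I|}\big(\|(u-U)(t_0)\|_2+\|\Res U\|_{L^1_IL^2}\big).$$
If $N^3\varrho$ is sufficiently small, then $\sup_I\|u-U\|_2\lesssim\varrho$.
\end{lemma}

\begin{proof}
We may assume $\lambda\lesssim M$. The difference $v=u-U$ solves
$$v_t+i\omega(D)v=\partial_xF-\Res U,\qquad F=3U^2v+3Uv^2+v^3.$$
We argue by continuity and assume $\|v\|_2\le C_*\varrho$. Then
$$\|F\|_1\lesssim N^2C_*\varrho+(C_*\varrho)^2\|v\|_\infty,$$
so \eqref{str} gives $\int N\|v\|_\infty\,dt\le1$. Put $\mathfrak b=2iMbe^{2i\theta}$ and
$$\Gamma=(1+\|q_x\|_\infty+\|U\|_\infty^2+N\|v\|_\infty)\|v\|_2^2+\|\Res U\|_2\|v\|_2 .$$
Then
$$\frac d{dt}\|v\|_2^2=\int(3U^2)_xv^2+2\int U_xv^3-2\int v\Res U=2\re\int\mathfrak bv^2+O(\Gamma).$$
Let $\vartheta$ be the indicator function of $(-\frac32M,-\frac12M)$. In $\int\mathfrak b\,v\,\vartheta(D)v$ only negative frequencies of both factors $v$ contribute. As $v$ is real,
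$$2\Big|\int\mathfrak b\,v\,\vartheta(D)v\Big|\le\|\mathfrak b\|_\infty\|v\|_2^2\le2\lambda\|v\|_2^2 .$$

The rest of $\int\mathfrak bv^2$ is non-resonant. With $y=\xi+M$ we have
$$\Phi(\xi):=2\omega(M)+\omega(\xi)-\omega(\xi+2M)=-My^2(10y^2+20M^2+6\alpha).$$
Hence $m=(1-\vartheta)/(i\Phi)$ satisfies $|m|\lesssim M^{-1}(M+|\xi|)^{-4}$. Put $\mathcal M=2\re\int\mathfrak b\,v\,m(D)v$, so that $|\mathcal M|\lesssim M^{-4}\|v\|_2^2$.

When $\mathcal M$ is differentiated in time, the factor $e^{2i\theta}$ and the linear flow multiply its symbol by $-i\Phi(\xi)+O((M+|\xi|)^4)$. The term containing $b_t$ is $O(\|v\|_2^2)$. The two terms containing $\partial_xF$ are bilinear in $F$ and $v$, with kernel in frequency bounded by $|\widehat b|\,(M+|\xi|)^{-3}$. They are therefore $O(\|F\|_{L^1+L^2}\|v\|_2)=O(\Gamma)$. Thus
$$\frac d{dt}\mathcal M=-2\re\int\mathfrak b\,v\,(1-\vartheta(D))v+O(\Gamma).$$
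It follows that $\frac d{dt}(\|v\|_2^2+\mathcal M)\le2\lambda(\|v\|_2^2+\mathcal M)+O(\Gamma)$. Gronwall's inequality gives $\|v\|_2\le C\varrho$ with $C$ independent of $C_*$.
\end{proof}

We now state the iteration step. Put $\Pi_BF=\zeta(2x/B)\,\zeta(D/B)F$. We say that $\varphi^\pm=\varphi\pm g'$ is a \emph{pair of type $(B,p)$} if, with $\delta=B^{-p}$ and some real $F,G$,
$$\varphi=\Pi_BF,\quad g=\Pi_BG,\quad\|F\|_\infty\le B,\quad\|G\|_\infty\le\delta,\quad\|g'\|_2\ge\delta/B .$$
Then $\varphi$ and $g$ are supported in $[-B,B]$, and
\begin{equation}\label{pair}
|\varphi^{(j)}|\le C_jB^{j+1},\qquad|g^{(j)}|\le C_j\delta B^j
\end{equation}
with universal constants $C_j$.

\begin{prop}\label{step}
For every $0<\eps\le\frac1{100}$ there is $p_0(\eps)\ge3$ with the following property. Let $\tilde p\ge p\ge p_0(\eps)$, let $B\ge B_*(\eps,p,\tilde p)$, and let $\varphi^\pm$ be a pair of type $(B,p)$. Then there are $\tilde B\ge B^2$, a pair $\tilde\varphi^\pm$ of type $(\tilde B,\tilde p)$, and a time $0<\tau_*\le1/B$ such that, for either sign:
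\begin{itemize}
\item[(a)] $\|\tilde\varphi^\pm-\varphi^\pm\|_{H^{-1/4-2\eps}}\le1/B$;
\item[(b)] for every smooth solution $u$ with $\|u(0)-\tilde\varphi^\pm\|_2\le\tilde B^{-\tilde p-2}$ there is a smooth solution $\bar u$ with
$$\|\bar u(\tau_*)-\varphi^\pm\|_2\le B^{-p-2},\qquad \sup_{\tau_*\le t\le\tau_*+1}\|e^{-x}(u-\bar u)(t)\|_2\le e^{-2B}.$$
\end{itemize}
\end{prop}

Proposition \ref{step} is proved in Section 4, using the two constructions of the next section.

\section{Unstable wave trains and colliding wave packets}

\subsection{A wave train passing over a given state}

Let $B$ be large and $0<\eps\le\frac1{100}$. Set
\begin{equation}\label{par}
\begin{gathered}
\nu=B^{-100},\quad M=\nu^{-1/\eps},\quad\gamma=\nu^{-2},\quad a=(\gamma/M)^{1/2},\quad h=(\gamma/M^5)^{1/2},\\
w=M^{3/2}/\nu,\quad k_0=\sqrt{3/10}\,hM,\quad c=\omega'(M),\quad t_2=4w/c .
\end{gathered}
\end{equation}
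The train will have frequency $M$, amplitude $a$ and length $w$. Its modulation will have wave number $k_0$ and growth rate $3\gamma$. Let $1\le L\lesssim\log M$ and $\tau=L/\gamma$. For $-\tau\le t\le t_2$ we use the variables
$$\theta=Mx-\omega(M)t,\quad\chi=k_0(x-ct)+\chi_0,\quad Y=(x-ct)/w,\quad s=\gamma t,$$
where $\chi_0$ is a free phase, and the regions
$$\cB=\{|x-ct|\le2w\},\qquad\cS=\{|x|\le B\}.$$
We write $F=\cO(\rho)$ if, for all $j,k$,
$$|\partial_x^j\partial_t^kF|\le C_{jk}(\log M)^{C_{jk}}B^jt_2^{-k}\rho .$$
A \emph{wave sum} is a real finite sum $\sum F_{nm}(x,t)e^{i(n\theta+m\chi)}$ whose coefficients do not depend on $\chi_0$.

\begin{lemma}\label{train}
Let $\varphi$ be real, be supported in $[-B,B]$ and satisfy \eqref{pair}. For every $J$ there is a wave sum $U=\Theta+\varphi+F$ such that the coefficients of $\Res U$ are $\cO(M^{-J})$ and supported in $\cB\cup\cS$, and the following hold.
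\begin{itemize}
\item[(a)] $\Theta$ contains only odd $n$, and its coefficients are supported in $\cB$. Up to terms with coefficients $\cO(a\nu^2)$ for $m=0$ and $\cO(a\nu^2e^{3s})$ for $m\ne0$, it equals $2\re(aAe^{i\theta})$, where
$$A=e^{3i\zeta(Y)^2s}\big(\zeta(Y)+\nu(1+i)e^{3s}\zeta(2Y)\cos\chi\big).$$
\item[(b)] $F_{00}=\cO(\nu^{3/2})$ is supported in $\cS$ and vanishes at $t=t_2$. The other $F_{nm}$ are $\cO(a\nu^{3/2})$. They are supported in $\cB\cap\cS$ for even $n$, and in $\cB\cap\{x\ge-B\}$ for odd $n$.
\end{itemize}
\end{lemma}

Note that $U(t_2)=\varphi$ for $x\le2w$, whatever $\chi_0$ is. At time $-\tau$, only $\Theta$ depends on $\chi_0$.

\begin{proof}
\emph{Step 1: the free train.} We look for $\Theta=a\sum_{n\text{ odd}}A_n(\chi,Y,s)e^{in\theta}$ with $A_{-n}=\overline{A_n}$. On such functions
$$D=M(D_\theta+h\mathfrak d),\qquad\mathfrak d=\sqrt{3/10}\,D_\chi+\nu^2D_Y .$$
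Let $C_n$ be the $n$th harmonic of $(\Theta/a)^3$. Since $a^2M=\gamma$, the equation $\Res\Theta=0$ reads
$$\partial_sA_n+i\gamma^{-1}\big[\omega(nM+Mh\mathfrak d)-n\omega(M)-cMh\mathfrak d\big]A_n=i(n+h\mathfrak d)C_n .$$
For $n=1$ the bracket, divided by $\gamma$, is $10\mathfrak d^2$ up to terms with coefficients $O(h+M^{-2})$. For $|n|\ge3$ we multiply the equation by $h^2/(i(n^5-n))$. As $h,M^{-2}\le\nu^2$, we obtain
\begin{equation}\label{hier}
\begin{aligned}
\partial_sA_1+3iD_\chi^2A_1-iC_1&=\nu^2(\mathcal L_1A_1+\mathcal L_1'C_1),\\
A_n&=\nu^2(\mathcal L_nA_n+\mathcal L_n'C_n)\qquad(|n|\ge3).
\end{aligned}
\end{equation}
Here $\mathcal L_n,\mathcal L_n'$ are differential operators in $(\chi,Y,s)$ with constant coefficients that are bounded uniformly in $M$.

We solve \eqref{hier} by a formal series $A_n=\sum\nu^{j+2l}A_n^{jl}$, in which the explicit factors $\nu^2$ raise $l$ by one. We start with
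$$A_1^{00}=\zeta(Y)e^{3i\zeta(Y)^2s},\qquad A_1^{10}=(1+i)\zeta(2Y)e^{3is+3s}\cos\chi .$$
For $|n|\ge3$, $A_n^{jl}$ is given explicitly by earlier terms. For each remaining $(j,l)$, write $A_1^{jl}=e^{3i\zeta^2s}(z_1+iz_2)$ with $z_1,z_2$ real and $\zeta=\zeta(Y)$. The $m$th Fourier mode in $\chi$ must solve
\begin{equation}\label{ode}
\partial_sz_1=3m^2z_2+\cdots,\qquad\partial_sz_2=(6\zeta^2-3m^2)z_1+\cdots,
\end{equation}
where the dots depend only on earlier terms. We solve \eqref{ode} with zero data at $s=-L$. Note that $A_1^{10}$ solves the homogeneous system, because $\zeta(Y)=1$ on its support.

Over a time $s'\ge0$ the propagator of \eqref{ode} is $O(1+s')$ if $|m|\ne1$. It is at most $e^{3s'}$ if $|m|=1$, since $|6\zeta^2-3|\le3$. Derivatives in $Y$ cost powers of $1+s'$. By induction, $A_n^{jl}$ vanishes for all but finitely many $n$, is supported in $|Y|\le2$, and has degree at most $j$ in $e^{\pm i\chi}$. Each of its derivatives is $O(L^Ce^{3js})$ for $-L\le s\le1$. For $j=0$ this uses the fact that only $m=0$ occurs. Truncating the series at a high order gives (a), with a residual whose coefficients are $\cO(M^{-J})$.

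\emph{Step 2: the interaction with $\varphi$.} We start from $F=0$ and reduce $\cE=\Res U-\Res\Theta$ by successive corrections of $F$.

Call a wave sum \emph{admissible} if its coefficients have the supports listed in (b). If $F$ is admissible, so is $\cE$. Indeed, every term of $U^3-\Theta^3$ contains a factor from $\varphi+F$. A term with even $n$ contains a factor with even $n$, and a term with $(n,m)\ne(0,0)$ contains a factor with $(n,m)\ne(0,0)$. Observe also that $t\ge-3w/c$ on $\cB\cap\{x\ge-B\}$.

We say that $\cE$ has \emph{level} $\rho$ if $\cE_{00}=\cO(\rho/\tau)$ and all other $\cE_{nm}$ are $\cO(a\rho/t_2)$. For $F=0$ the level is $\nu^2B^6\le\nu^{3/2}$. The linear part of the equation acts on the $(n,m)$ coefficient as
$$\mathcal D_{nm}=\partial_t+i\big(\omega(nM+mk_0+D)-n\omega(M)-mck_0\big).$$
Given $\cE$ of level $\rho\le\nu^{3/2}$, we define a correction $f$ as follows.
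\begin{itemize}
\item For $n=m=0$, let $f_{00}=\int_t^{t_2}\cE_{00}\,dt'$. Then $f_{00}=\cO(\rho)$, and the remainder $i\omega(D)f_{00}$ has level $\tau B^5\rho$.
\item For $n=0$ and $m\ne0$, let $f_{0m}=\cE_{0m}/(imck_0)$. Since $ck_0t_2\sim\nu^{-2}$, the remainder $\mathcal D_{0m}f_{0m}+\cE_{0m}$ has level $\nu^2\rho$.
\item For $|n|\ge2$, let $f_{nm}=i\cE_{nm}/(\omega(nM)-n\omega(M))$. The denominator is of size $M^5$, and the remainder has level $B\rho/M$.
\item For $|n|=1$, let $f_{nm}(x,t)=-\int_0^\infty\cE_{nm}(x-ct',t-t')\,dt'$, where $\cE_{nm}$ is extended by zero to earlier times. Then $f_{nm}=\cO(a\rho)$. The identity $c\,\partial_xf_{nm}=-\cE_{nm}-\partial_tf_{nm}$ gives the better bound $\partial_xf_{nm}=\cO(a\rho/w)$. The operator $\mathcal D_{nm}-\partial_t-c\partial_x$ is a sum of terms $O(M^{5-l})(mk_0+D)^l$ with $2\le l\le5$. So the remainder has level $t_2M^3(k_0^2+B/w)\rho\lesssim B\rho/M$.
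\end{itemize}
The correction is admissible, with $f_{00}=\cO(\rho)$ and all other $f_{nm}=\cO(a\rho)$. It changes the nonlinear term by $\cO(B^3\rho)$ in the $(0,0)$ coefficient and by $\cO(MB^2a\rho)$ in the others. Since $\tau=\nu^2L$ and $Mt_2\le\nu^2$, the new residual has level $\nu^2B^6\rho\le\nu^{3/2}\rho$. Finitely many corrections prove the lemma.
\end{proof}

\subsection{A collision of two packets}

The next lemma says that two colliding packets act on a slower wave $\psi$ as the map $\psi\mapsto\psi+\kappa(f\psi)_x$, followed by a translation. The function $f$ can be prescribed, and the packets do not depend on $\psi$.

\begin{lemma}\label{kick}
There is an absolute constant $C_1\ge12$ with the following property. Let $Z$ be large and $0<\kappa\le Z^{-C_1}$. Let $f$ be real, with $|f|\le\frac12$ and $|f^{(j)}|\lesssim_jZ^j$. Then there are numbers $\Lambda\in[\kappa^{-1/8},\kappa^{-1/7}]$, $0<t_1\le\Lambda^{-3}$ and $|d|\le\Lambda^{-3}$, and a real function $\Omega_0$ with
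\begin{equation}\label{om0}
\operatorname{supp}\Omega_0\subset[-\Lambda,-Z^3],\qquad\|\Omega_0\|_{H^\sigma}\lesssim_\sigma\Lambda^{\sigma+1/100}\quad(\sigma\ge-1),
\end{equation}
for which the following holds. Suppose that, for $|t|\le t_1$, the real function $\Psi$ is supported in $|x|\le Z$ and satisfies
$$|\partial_x^j\partial_t^k\Psi|+\Lambda^{10}|\partial_x^j\partial_t^k\Res\Psi|\lesssim_{j,k}Z^{1+j+3k}.$$
Put $\psi=\Psi(-t_1)$. If $u$ is a smooth solution with $\|u(-t_1)-\psi-\Omega_0\|_2\le\kappa Z^{-2}$, then there is a smooth solution $\bar u$ with
$$\|\bar u(\cdot-d,t_1)-\Psi(t_1)-\kappa(f\psi)_x\|_2\lesssim\kappa Z^{-2},\qquad\sup_{t_1\le t\le t_1+2}\|e^{-x}(u-\bar u)(t)\|_2\le e^{-Z}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Let $\ell=Z^{-10}$, $E=Z^{C_2}$ and $t_1=Z^{C_3}\Lambda^{-4}$. The absolute constants $C_2,C_3,C_1$ will be chosen large, in this order. Put
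$$k_1=\Lambda,\quad k_2=\pi\Lambda,\quad c_j=\omega'(k_j),\quad\theta_j=k_jx-\omega(k_j)t .$$
Let $e_1,e_2$ be the standard basis of $\mathbf Z^2$, and call $n\in\mathbf Z^2$ \emph{non-resonant} if $n\notin\{0,\pm e_1,\pm e_2\}$. Since $\pi$ is transcendental, for each such $n$ the number
$$\Delta_n=\omega(n\cdot k)-n_1\omega(k_1)-n_2\omega(k_2)$$
is of size $\Lambda^5$. Put $\mu_n=n\cdot k/\Delta_n$ and $\mu=\mu_{e_1+e_2}+\mu_{e_1-e_2}$. Factoring $(k_1\pm k_2)^5-k_1^5\mp k_2^5$ gives
\begin{equation}\label{mu}
\begin{aligned}
\mu&=\frac1{5k_1k_2}\Big(\frac1{k_1^2+k_1k_2+k_2^2}-\frac1{k_1^2-k_1k_2+k_2^2}\Big)+O(\Lambda^{-6})\\
&=-\frac2{5(k_1^4+k_1^2k_2^2+k_2^4)}+O(\Lambda^{-6}).
\end{aligned}
\end{equation}
(For $\omega(\xi)=\xi^3$ one finds $\mu=0$ instead.) We define $\Lambda$ by
$$\kappa=-72\mu E^2/c_2\sim E^2\Lambda^{-8}.$$
For large $C_1$ it lies in the stated range, and it exceeds any power of $Z$ fixed beforehand.

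With $r=c_1/c_2$, the intensities of the two packets are
$$\rho_1(y)=E\,\zeta(y/Z)^2\Big(1-f\Big(\frac y{1-r}\Big)\Big),\qquad\rho_2(y)=\frac{E\,\zeta(y/\ell)^2}{\ell\|\zeta\|_2^2}.$$
From now on $\rho_j$ stands for $\rho_j(x-c_jt)$. Integrals in $t$ are over $[-t_1,t_1]$ unless limits are shown. For $|x|\le Z$ we have
\begin{equation}\label{G}
G(x):=\int\rho_1\rho_2\,dt=\frac1{c_2}\int_\R\rho_1\big((1-r)x+ry\big)\rho_2(y)\,dy=\frac{E^2}{c_2}\big(1-f(x)+O(Z^{-8})\big),
\end{equation}
with the error measured in $C^1$.

In the rest of the proof, $O(\Lambda^{-b})$ denotes a function whose derivatives $\partial_x^j(\Lambda^{-4}\partial_t)^k$ are bounded by constant multiples of $Z^{C(1+j+k)}\Lambda^{-b}$, with $C$ independent of $C_1$. We write $O_*$ when $C$ is also independent of $C_2$ and $C_3$.

\emph{Step 2: an approximate solution.} We construct a real finite sum
$$U=\sum_nU_n(x,t)e^{i(n_1\theta_1+n_2\theta_2)},$$
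starting from $\psi+S$, where $S=\sum_j2\re(\sqrt{\rho_j}\,e^{i\theta_j})$. The residual of $\psi+S$ has coefficients $O(\Lambda^3)$. Given a residual with coefficients $\cE_n=O(\Lambda^b)$, $b\le3$, we add corrections $f_n$ defined by
$$\partial_tf_0=-\cE_0,\qquad(\partial_t+c_j\partial_x)f_{\pm e_j}=-\cE_{\pm e_j},\qquad i\Delta_nf_n=-\cE_n\quad(n\text{ non-resonant}).$$
The first two equations are solved with zero data at $t=-t_1$. The corrections are $O(\Lambda^{b-4})$, and the new residual is $O(\Lambda^{b-1})$. After ten steps the residual is $O(\Lambda^{-7})$, and $U$ differs from $\psi+S$ by $O(\Lambda^{-1})$ in each coefficient.

The following properties hold by induction on the steps.
\begin{itemize}
\item If $n_j\ne0$, then $U_n$ is supported in $|x-c_jt|\le2Z$.
\item If $n_1+n_2$ is even, then $U_n$ is supported in $|x|\le Z$.
\item In the region $x<-Z$, the coefficients $U_n$ do not depend on $\psi$.
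\end{itemize}
Hence $U(-t_1)=\psi+\Omega_0$, where $\Omega_0$ is independent of $\psi$ and contains only modes with $|n\cdot k|\sim\Lambda$. This gives \eqref{om0} for large $C_1$. Also, $U(t_1)-U_0(t_1)$ is supported in $x\ge2Z^{C_3}$.

Write $b_j=U_{e_j}$. For non-resonant $n$, the equation for $U_n$ gives
$$U_n=\mu_n\big((\psi+S)^3\big)_n+O(\Lambda^{-5})=O(\Lambda^{-4}).$$
If moreover $n_1+n_2$ is even, then $((\psi+S)^3)_n=3\psi(S^2)_n$. The equation for $U_0$ gives $U_0=\psi+O(\Lambda^{-4})$. Therefore, with $l=3-j$,
\begin{equation}\label{bj}
\partial_tb_j+i\big(\omega(k_j+D)-\omega(k_j)\big)b_j=i(k_j+D)(Q_jb_j)+O(\Lambda^{-3}),
\end{equation}
where $Q_j=3|b_j|^2+6|b_l|^2+3U_0^2$. The non-resonant modes contribute $9\psi\sum\mu_n|(S^2)_n|^2+O(\Lambda^{-5})$ to $(U^3)_0$. So, with $\cN(v)=-i\omega(D)v+\partial_x(v^3)$,
\begin{equation}\label{U0}
\begin{gathered}
\partial_tU_0=\cN(U_0)+\partial_x(VU_0)+O(\Lambda^{-5}),\\
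V=6(|b_1|^2+|b_2|^2)+18\sum_j\mu_{2e_j}\rho_j^2+72\mu\rho_1\rho_2 .
\end{gathered}
\end{equation}

\emph{Step 3: the integrals $I_j(x)=\int|b_j|^2dt$ for $|x|\le2Z$.} We drop the index $j$ and view \eqref{bj} as an evolution in $x$. Let $\xi$ and $\eta$ be the symbols of $D$ and $D_t/c$. After division by $ic$, the operator on the left of \eqref{bj} has symbol
$$\eta+\xi+a_2\xi^2+\dots+a_5\xi^5,\qquad a_i=O(\Lambda^{1-i}),\quad ka_2=2+O(\Lambda^{-2}).$$
Dividing by $\xi+\eta$, order by order in $1/\Lambda$, we find real polynomials $K(\eta)$ and $H(\xi,\eta)=1-a_2(\xi-\eta)+O(\Lambda^{-2})$ such that
$$H\cdot(\eta+\xi+a_2\xi^2+\dots+a_5\xi^5)=\xi-K(\eta)+O(\Lambda^{-5}).$$
Here the error terms are polynomials with coefficients of the stated size. Applying $H$ to the equation yields
$$b_x=iK(D_t/c)b+\frac{ik}cQb+\frac1c\Big(\frac2c\partial_t-\partial_x\Big)(Qb)+O(\Lambda^{-5}).$$
For $|x|\le2Z$ the function $b(x,\cdot)$ has compact support in $(-t_1,t_1)$. So the first two terms on the right do not contribute to $I'=2\re\int\bar bb_x\,dt$. In the third term we may replace $b$ by $\sqrt\rho$, and $\rho_t=-c\rho_x$. We obtain
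$$c_jI_j'=\int(Q_j\partial_x\rho_j-2\rho_j\partial_xQ_j)\,dt+O(\Lambda^{-5}),$$
where now $Q_j$ may be replaced by $3\rho_j+6\rho_l+3\psi^2$.

The term $3\rho_j$ contributes zero, and $3\psi^2$ contributes $O_*(E\Lambda^{-4})$. For the term $6\rho_l$ we use $\int\partial_x(\rho_j\rho_l)\,dt=G'$ and $\int\partial_t(\rho_j\rho_l)\,dt=0$. These give
$$\int\rho_l\partial_x\rho_j\,dt=\frac{c_lG'}{c_l-c_j},\qquad\int\rho_j\partial_x\rho_l\,dt=-\frac{c_jG'}{c_l-c_j}.$$
So the main term of $I_j'$ is $6(2c_j+c_l)G'/(c_j(c_l-c_j))$. Adding over $j$ and integrating from $x=-2Z$, we get
\begin{equation}\label{I}
I_1+I_2=\text{const}+6\Big(\frac1{c_1}+\frac1{c_2}\Big)G+O_*(E\Lambda^{-8})+O(\Lambda^{-9}).
\end{equation}
The constant is independent of $\psi$, because $I_j(-2Z)$ is.

\emph{Step 4: the mean mode.} Let $\mathcal I=\int_{-t_1}^tV\,dt'$, and let $d_0$ be the constant $6\int(\rho_1+\rho_2)\,dt$. Since $V=6(\rho_1+\rho_2)+O(\Lambda^{-1})$, for $|x|\le Z$ we have
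$$\int V\,dt=d_0+O(\Lambda^{-5}),\qquad\int tV\,dt=O_*(E\Lambda^{-8})+O(\Lambda^{-9}).$$
Iterate the integral form of \eqref{U0} twice, do the same for $\Psi$, and subtract. The terms that mix $\cN$ and $V$ are
$$\cN'(\psi)\,\partial_x\Big(\psi\int(t_1-t)V\,dt\Big)+\partial_x\Big(\cN(\psi)\int(t_1+t)V\,dt\Big).$$
As $\cN'(\psi)\psi_x=\partial_x\cN(\psi)$, we obtain
\begin{equation}\label{pic}
\begin{aligned}
U_0(t_1)={}&\Psi(t_1)+\partial_x\Big(\psi\int(V+V\mathcal I_x)\,dt\Big)+\tfrac12d_0^2\psi_{xx}+2t_1d_0\partial_x\cN(\psi)\\
&+O_*(E\Lambda^{-8})+O(\Lambda^{-9}).
\end{aligned}
\end{equation}
Now $\mathcal I_x=-6(\rho_1/c_1+\rho_2/c_2)+O(\Lambda^{-5})$, so that
$$\int V\mathcal I_x\,dt=\text{const}-36\Big(\frac1{c_1}+\frac1{c_2}\Big)G+O(\Lambda^{-9}).$$
This multiple of $G$ cancels the one contributed to $\int V\,dt$ by $6(I_1+I_2)$. Only the last term of $V$ remains, and
$$\int(V+V\mathcal I_x)\,dt=\text{const}+72\mu G+O_*(E\Lambda^{-8})+O(\Lambda^{-9}).$$
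By \eqref{G} and the definition of $\Lambda$, the right side equals $d+\kappa f$, up to the same errors and an error $\lesssim\kappa Z^{-8}$ in $C^1$. Here $d=d_0+O(\Lambda^{-5})$ is a constant independent of $\psi$. Taylor's formula gives
$$\Psi(\cdot+d,t_1)=\Psi(t_1)+d\psi_x+\tfrac12d_0^2\psi_{xx}+2t_1d_0\partial_x\cN(\psi)+O(\Lambda^{-9}).$$
Recall that $\kappa\sim E^2\Lambda^{-8}$. Choosing $C_2$ large makes the $O_*$ errors small, and choosing $C_1$ large does the same for the $O$ errors. Then \eqref{pic} gives
\begin{equation}\label{out}
\|U_0(\cdot-d,t_1)-\Psi(t_1)-\kappa(f\psi)_x\|_2\le\kappa Z^{-2}.
\end{equation}

\emph{Step 5: the exact solution.} Apply Lemma \ref{stab} on $[-t_1,t_1]$ with $b=0$ and $\lambda=0$. We have $N\le\Lambda^2$, $\kappa\le\Lambda^{-7}$ and $\|\Res U\|_{L^1L^2}\le\Lambda^{-10}\le\kappa Z^{-2}$. Hence $\|(u-U)(t_1)\|_2\lesssim\kappa Z^{-2}$. Finally apply Lemma \ref{cut} at time $t_1$ with $X=Z^{C_3}$ and $R\sim(EZ)^{1/2}+Z^2$, where $C_3$ has been chosen so that $X\ge R^5$. The cut removes $U(t_1)-U_0(t_1)$, and \eqref{out} completes the proof.
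\end{proof}

We also need to follow the packets backward in time.

\begin{lemma}\label{past}
Let $\Omega$ be the smooth solution with $\Omega(-t_1)=\Omega_0$. On $[-1,-t_1]$ we have $\|\Omega\|_{L^2L^\infty}\le\Lambda^{-3/5}$ and $\|\Omega_x\|_{L^2L^\infty}\le\Lambda^{2/5}$. Moreover, for all $\sigma\ge-1$ and all integers $j\ge0$,
$$\|\Omega(t)\|_{H^\sigma}\lesssim\Lambda^{\sigma+1/100},\qquad\|e^x\Omega(t)\|_2\lesssim\Lambda e^{-Z^3},\qquad\|\langle x/\Lambda^4\rangle^j\Omega(t)\|_2\lesssim\Lambda .$$
\end{lemma}

\begin{proof}
Assume the first two bounds on a subinterval ending at $-t_1$. Then $\int\|\Omega\|_\infty\|\Omega_x\|_\infty\,dt\le1$, and the usual energy estimate gives the $H^\sigma$ bound for $\sigma\ge0$. Consequently, for $\sigma\ge-1$,
$$\|\partial_x(\Omega^3)\|_{L^1H^\sigma}\lesssim\Lambda^{-6/5}\Lambda^{\sigma+1+1/100}.$$
Duhamel's formula extends the $H^\sigma$ bound to $\sigma\ge-1$. By \eqref{str},
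$$\|\partial_x^j\Omega\|_{L^2L^\infty}\lesssim\Lambda^{j-2/3+1/100},$$
which closes the continuity argument.

For a smooth weight $\varpi(x)$ we have Kato's identity
$$\frac d{dt}\int\varpi\Omega^2=\int5\varpi'\Omega_{xx}^2+(3\alpha\varpi'-5\varpi''')\Omega_x^2+(\varpi^{(5)}-\alpha\varpi''')\Omega^2-\tfrac32\varpi'\Omega^4 .$$
For $\varpi=e^{2x}$ it gives $-\frac d{dt}\int\varpi\Omega^2\le C(1+\|\Omega\|_\infty^2)\int\varpi\Omega^2$, and the exponential bound follows.

For $\varpi=\langle x/\Lambda^4\rangle^{2j}$, with $\langle y\rangle=(1+y^2)^{1/2}$, every derivative of $\varpi$ is $O(\Lambda^{-4}\langle x/\Lambda^4\rangle^{2j-1})$. Integration by parts gives the interpolation inequality
$$\|\langle x/\Lambda^4\rangle^{j-1/2}(\partial_x/\Lambda)^k\Omega\|_2\lesssim\|\langle x/\Lambda^4\rangle^j\Omega\|_2+\|\langle D/\Lambda\rangle^{4j}\Omega\|_2,\qquad k\le2 .$$
Since $\|\Omega\|_\infty\le\Lambda$, we obtain $|\frac d{dt}\int\varpi\Omega^2|\lesssim\int\varpi\Omega^2+\Lambda^2$. This proves the last bound.
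\end{proof}

\section{Proof of Proposition \ref{step}}

\emph{Step 1: parameters.} Write $\varphi^\pm=\varphi\pm g'$ and $\delta=B^{-p}$, and use the parameters \eqref{par}. Put
$$Z=M^2,\qquad\kappa=\frac{\delta B}{a\nu}=\delta BM^{1/2},\qquad f(x)=-\frac{g(x)}{\delta B}\sin Mx .$$
Choose $p_0(\eps)$ so large that $\delta\le M^{-20}$ and $\kappa\le Z^{-C_1}$. By \eqref{pair}, $f$ satisfies the hypotheses of Lemma \ref{kick}. That lemma gives $\Lambda,t_1,d,\Omega_0$, and Lemma \ref{past} gives $\Omega$. Put
$$\tilde B=\Lambda^5,\qquad\tilde\delta=\tilde B^{-\tilde p},\qquad e^{-3L}=\tilde\delta .$$
All these quantities lie between fixed powers of $B$, so $L\lesssim\log M$. We call an error \emph{negligible} if it is $O(\tilde\delta\Lambda^{-15})$ in $L^2$.

Choose $J$ with $M^{-J}\le\tilde\delta\Lambda^{-20}$. Let $U^+$ and $U^-$ be the functions of Lemma \ref{train} with $\chi_0=0$ and $\chi_0=\pi$, respectively. We shift time so that the solution in part (b) starts at $t=-\tau$. It will end at $t=t_2$, so $\tau_*=\tau+t_2\le1/B$.

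\emph{Step 2: the new pair.} At $t=-\tau$, the difference $\frac12(U^+-U^-)$ consists of the terms of $\Theta$ with odd $m$. By Lemma \ref{train}(a), their coefficients are $\cO(a\nu\tilde\delta)$, and the $L^2$ norm of their sum is at least a constant times $a\nu\tilde\delta w^{1/2}\gg\tilde\delta$.

Each of these terms oscillates at a frequency $nM$ with $n\neq0$. Repeated integration by parts therefore writes $\frac12(U^+-U^-)(-\tau)$ as $G_0'$ plus a negligible error. Here $G_0$ is real, is supported in $|x+c\tau|\le2w$, and satisfies $|G_0^{(j)}|\ll\tilde\delta M^j$. Put $F_0=\big(\frac12(U^++U^-)+\Omega\big)(-\tau)$ and
$$\tilde\varphi^\pm=\Pi_{\tilde B}\big[F_0(\cdot-d)\big]\pm\partial_x\Pi_{\tilde B}\big[G_0(\cdot-d)\big].$$
By Lemma \ref{past}, $\|F_0\|_\infty\le\tilde B$, and $\Pi_{\tilde B}$ changes $F_0(\cdot-d)$ and $G_0(\cdot-d)$ by errors smaller than any power of $\Lambda^{-1}$. So $\tilde\varphi^\pm$ is a pair of type $(\tilde B,\tilde p)$, and
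\begin{equation}\label{new}
\tilde\varphi^\pm(\cdot+d)=(U^\pm+\Omega)(-\tau)+\text{a negligible error}.
\end{equation}

We check (a). We have $U^\pm(-\tau)=\varphi+F_{00}+\Theta$. Since $aw^{1/2}=\nu^{-3/2}M^{1/4}$ and $M^{-2\eps}=\nu^2$,
$$\|\Theta(-\tau)\|_{H^{-1/4-2\eps}}\lesssim M^{-1/4-2\eps}aw^{1/2}B^2=\nu^{1/2}B^2 .$$
Also $\|F_{00}\|_2\lesssim\nu^{3/2}B$, $\|\Omega(-\tau)\|_{H^{-1/4}}\lesssim\Lambda^{-1/5}$ and $\|g'\|_2\lesssim\delta B^2$. The translation changes $\varphi$ by $O(|d|B^3)$ in $L^2$. These bounds prove (a).

\emph{Step 3: amplification, $-\tau\le t\le-t_1$.} Let $u$ be as in (b). We apply Lemma \ref{stab} to $u(\cdot+d,t)$, with $U=U^\pm+\Omega$.

The function $U^\pm$ is supported in $x\ge-M^5$. In that region $\Omega$ and its derivatives are smaller than any power of $\Lambda^{-1}$, by Lemma \ref{past} and interpolation. So $\Res U$ is negligible. Take
$$b=\zeta(2D)\big[3a^2\zeta(Y)^2e^{6i\zeta(Y)^2s}\big].$$
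The frequency cutoff changes the bracket by less than any power of $M^{-1}$. The hypotheses on $b$ therefore hold with $\lambda=3\gamma+1$. The contributions to $\int\|q_x\|_\infty dt$ are as follows.
\begin{itemize}
\item The rest of $\Theta^2$ contributes at most $Ma^2\nu\tau(\log M)^C=\nu L(\log M)^C$.
\item The term $(\varphi+F_{00})^2$ contributes $O(\tau B^3)$.
\item The other terms of $(U^\pm)^2$ vanish for $t\le-t_2$ and contribute $O(MB^3t_2)$.
\item The terms containing $\Omega$ contribute $O(\Lambda^{-1/5})$.
\end{itemize}
All four are bounded, and so is $\int\|U\|_\infty^2dt$. Moreover $N\le\Lambda^2$ and $e^{\lambda\tau}\lesssim e^{3L}=1/\tilde\delta$. By \eqref{new}, $\varrho\lesssim\tilde B^{-2}=\Lambda^{-10}$. Lemma \ref{stab} gives
$$\|u(\cdot+d,-t_1)-U^\pm(-t_1)-\Omega_0\|_2\lesssim\Lambda^{-10}\le\kappa^{5/4}\ll\kappa Z^{-2}.$$

\emph{Step 4: the collision, $|t|\le t_1$.} Lemma \ref{kick} applies to $u(\cdot+d,t)$ with $\Psi=U^\pm$. Undoing the translation, we get a smooth solution $u_1$ with
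$$\|e^{-x}(u-u_1)(t)\|_2\le2e^{-Z}\qquad(t_1\le t\le t_1+2)$$
and
\begin{equation}\label{after}
\|u_1(t_1)-U^\pm(t_1)-\kappa\partial_x(fU^\pm(0))\|_2\lesssim\kappa Z^{-2}\le\delta M^{-3}.
\end{equation}
Here we have replaced $U^\pm(-t_1)$ by $U^\pm(0)$, which is harmless because $t_1\le\Lambda^{-3}$.

Group the terms by harmonics of $\theta$, and write $fU^\pm(0)=\sum_nh_n(x)e^{inMx}$. The $h_n$ are $\cO(1)$ and are supported in $[-B,B]$. On this interval, Lemma \ref{train} shows that the first harmonic of $U^\pm(0)$ is
$$a\big(1\pm\nu(1+i)+\cO(\nu^{3/2})\big).$$
The coefficient $h_0$ is $g/(\delta B)$ times the imaginary part of this expression. Hence $\kappa h_0=\pm g+\cO(\delta\nu^{1/2})$, and
\begin{equation}\label{signal}
\|\kappa h_0'\mp g'\|_2\le\delta B^{-40}.
\end{equation}
So the collision has created the required difference $\pm g'$.

\emph{Step 5: departure, $t_1\le t\le t_2$.} Put
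$$e(t)=W(t-t_1)\Big[\kappa\,\partial_x\sum_{n\ne0}h_ne^{inMx}\Big],\qquad U^\sharp=U^\pm\pm g'+e .$$
Then $\|e\|_{H^j}\lesssim\delta B^2M^{3/2+j}$. Up to errors smaller than any power of $M^{-1}$, the frequencies of $e$ satisfy $|\xi|\ge0.9M$, and there $\omega'(\xi)\ge3M^4$. By non-stationary phase,
\begin{equation}\label{gone}
\|e(t)\|_{H^1(x\le M^4(t-t_1))}\lesssim_jM^{-j}\quad\text{for all }j,\text{ provided }t-t_1\ge M^{-7/2}.
\end{equation}

We estimate $\Res U^\sharp$ in $L^1L^2$. The terms linear in $g'$ are $O(\delta B^{10}Mt_2)$. The terms at least quadratic in $(g',e)$ are $O(\delta^2M^{10})$. The remaining term is $3\partial_x((U^\pm)^2e)$. On $t-t_1\le M^{-7/2}$ it contributes $O(\delta B^5M^{-1})$. For later times, \eqref{gone} allows us to restrict to $x>B$, where $|\partial_x^jU^\pm|\le BaM^j$ for $j=0,1$. This part contributes at most a constant times
$$B^2a^2M\cdot\delta B^2M^{3/2}\cdot t_2\lesssim\delta B^4\nu^{-3}M^{-1}.$$
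Altogether $\|\Res U^\sharp\|_{L^1L^2}\le\delta M^{-1/2}$.

Apply Lemma \ref{stab} with $b=0$ and $N\lesssim M$. Its hypotheses hold because $MB^3t_2\le1$ and $\delta\le M^{-20}$. By \eqref{after} and \eqref{signal},
$$\|(u_1-U^\sharp)(t_2)\|_2\lesssim\delta B^{-40}.$$
On $x\le w/2$ we have $U^\pm(t_2)=\varphi$, and $e(t_2)$ is negligible there by \eqref{gone}. Thus $U^\sharp(t_2)=\varphi^\pm$ on this half-line, up to a negligible error.

Finally apply Lemma \ref{cut} to $u_1$ at time $t_2$, with $X=w/4$. We may take $R^2=B\nu^{-3}M^{1/2}$, so that $R^4\ll w$. The resulting solution $\bar u$ satisfies $\|\bar u(t_2)-\varphi^\pm\|_2\le\delta B^{-2}$ and
$$\|e^{-x}(u-\bar u)(t)\|_2\le2e^{-Z}+e^{-M}\le e^{-2B},\qquad t_2\le t\le t_2+1 .$$
This proves (b). \qed

\section{An a priori estimate and non-uniqueness for the modified Kawahara equation}

We first prove Theorem \ref{apriori}. The argument combines Strichartz estimates on short time intervals, as in \cite{KT}, with a corrected energy, as in \cite{CKSTT}. The sign of the nonlinearity plays no role.

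\begin{proof}[Proof of Theorem \ref{apriori}]
Let $\sigma=0.26$, $\sigma'=0.315$ and $T\le1$. Put $u_K=P_Ku$ and
$$X=\|u\|_{L^\infty_TH^{-\sigma}},\qquad Y=\sup_KK^{\sigma'}\|u_K\|_{L^2_TL^\infty}.$$
Since $\sigma'>\sigma$, H\"older's inequality gives
\begin{equation}\label{L4}
\|u_K\|_{L^4_{t,x}}\lesssim K^{(\sigma-\sigma')/2}(XY)^{1/2},\qquad\|u^3\|_{L^1_TL^2}=\|u\|^3_{L^3_TL^6}\lesssim XY^2 .
\end{equation}

\emph{Estimate of $Y$.} Split $[0,T]$ into $O(K^{1/3})$ intervals of length at most $K^{-1/3}$. On each of them use Duhamel's formula and \eqref{disp}, and then sum the squares. If $P_K(u^3)=P_K(F_1+F_2)$, this gives
$$\|u_K\|_{L^2_TL^\infty}\lesssim K^{-2/3}\big(\|u_K\|_{L^\infty_TL^2}+\|F_1\|_{L^2_TL^1}\big)+K^{1/6}\|F_2\|_{L^1_TL^2}.$$
Expand $u^3$ into products $u_{K_1}u_{K_2}u_{K_3}$ with $K_1\le K_2\le K_3$. Let $F_1$ collect the terms with $K_3\le100K^{4/3}$. Among the other terms only those with $K_2\sim K_3$ contribute to $P_K(u^3)$, and $F_2$ collects these. In $F_1$ we place the middle factor in $L^2_TL^\infty$. In $F_2$ we place the last two factors in $L^2_TL^\infty$. Then
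$$\|F_1\|_{L^2_TL^1}\lesssim K^{4\sigma/3}X^2Y,\qquad\|F_2\|_{L^1_TL^2}\lesssim K^{4(\sigma-2\sigma')/3}XY^2 .$$
Hence $\|u_K\|_{L^2_TL^\infty}\lesssim K^{-0.32}(1+X+Y)^3$. Bernstein's inequality bounds the same norm by $T^{1/2}K^{0.76}X$. Interpolating between the two bounds, we find $\theta_0>0$ with
\begin{equation}\label{Y}
Y\lesssim T^{\theta_0}(1+X+Y)^3 .
\end{equation}

\emph{Estimate of $X$.} Let $K_0$ be large and $-\sigma\le s\le0$. Let $m(\xi)=m_0(\xi/K_0)$, where $m_0$ is smooth, even and positive, equals $1$ for $|\xi|\le1$, and equals $|\xi|^{2s}$ for $|\xi|\ge2$. Put $\cE_s=\int m|\widehat u|^2$. On the hyperplane $\xi_1+\dots+\xi_4=0$, with $\pi_3=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$, we have
$$\sum\omega(\xi_j)=-\pi_3\Big(\frac52\sum\xi_j^2+3\alpha\Big).$$

Let $\xi_*=\max|\xi_j|$. The odd function $\phi(\xi)=\xi m(\xi)$ satisfies $|\phi'|\lesssim1$ and $|\phi''|\lesssim|\xi|^{-1}$. We claim that
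$$\Big|\sum\phi(\xi_j)\Big|\lesssim|\pi_3|\,\xi_*^{-2}.$$
The largest factor of $\pi_3$ is comparable to $\xi_*$. If the second largest is too, the claim follows from the mean value theorem. Otherwise all $|\xi_j|$ are comparable, and the sum is a second difference of $\phi$ whose steps are the two smaller factors. This proves the claim.

Thus $m_4=\sum\phi(\xi_j)/\sum\omega(\xi_j)$ vanishes for $\xi_*\le K_0$ and satisfies $|m_4|\lesssim\xi_*^{-4}$. The derivative of $\cE_s$ is the quadrilinear form in $u$ with symbol a constant times $\sum\phi(\xi_j)$. Integrating by parts in time, we express $\cE_s(t)-\cE_s(0)$ through two kinds of terms. The boundary terms are the form with symbol $m_4$ evaluated on $(u,u,u,u)$. The other term is the time integral of the form with symbol $\xi_4m_4$ evaluated on $(u,u,u,u^3)$.

A quadrilinear form whose symbol is bounded by $1$ and supported in $\xi_*\lesssim K$ has norm $O(K)$ on $(L^2)^4$. Using \eqref{L4} we get
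\begin{equation}\label{En}
\begin{aligned}
|\cE_s(t)-\cE_s(0)|&\lesssim\sum_{K\gtrsim K_0}\big(K^{-3+4\sigma}X^4+K^{-2+3\sigma}X^4Y^2\big)\\
&\lesssim(K_0^{-1}+Y^2)X^4 .
\end{aligned}
\end{equation}
For $s=-\sigma$ we have $X^2\lesssim\sup_t\cE_s$ and $\cE_s(0)\lesssim K_0^{2\sigma}\|u(0)\|_{H^{-\sigma}}^2$. Choose $K_0$ so that $K_0^{2\sigma-1}R^2$ is small, and then choose $T$ small. A continuity argument using \eqref{Y} and \eqref{En} gives
$$X\lesssim K_0^\sigma\|u(0)\|_{H^{-\sigma}},\qquad Y\le1 .$$
Now \eqref{En} gives the $H^s$ bounds for the other $s$, and \eqref{L4} gives the $L^4$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The data.} Fix a real $\varphi_*\in C_0^\infty$. Fix also a sequence $\eps_i\downarrow0$ in $(0,\frac1{100}]$ and an increasing sequence $q_i\ge p_0(\eps_i)$. We enlarge $B_*(\eps,p,\tilde p)$ so that $B\ge B_*$ implies $B\geq4$ and $2e^{-B}\le B^{-p-2}$. For large $B_1$,
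$$\varphi_1^\pm=\Pi_{B_1}\varphi_*\pm\partial_x\Pi_{B_1}(B_1^{-q_1}\zeta)$$
is a pair of type $(B_1,q_1)$.

Apply Proposition \ref{step} repeatedly, starting with $i=1$. We use the parameters $(\eps,p,\tilde p)=(\eps_i,q_i,q_i)$ until $B$ exceeds both $B_*(\eps_i,q_i,q_{i+1})$ and $B_*(\eps_{i+1},q_{i+1},q_{i+1})$. We then make one step with $(\eps_i,q_i,q_{i+1})$, and pass to $i+1$. This produces pairs $\varphi_k^\pm$ of type $(B_k,p_k)$, with $B_{k+1}\ge B_k^2$, and times $\tau_k\le1/B_k$. Here $\tau_k$ belongs to the step that constructs $\varphi_{k+1}^\pm$ from $\varphi_k^\pm$.

By part (a) of the proposition, $\varphi_k^+$ and $\varphi_k^-$ converge in $H^s$ for every $s<-\frac14$. By \eqref{pair}, $\|\varphi_k^+-\varphi_k^-\|_2\to0$. So the two sequences have the same limit $u_0$. Given $s<-\frac14$, taking $\eps_1$ small and $B_1$ large makes $u_0$ as close to $\varphi_*$ in $H^s$ as we wish. This gives the density statement. Let $u_n^\pm$ be the smooth solutions with data $\varphi_n^\pm$. Then (i) holds.

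\emph{The limits.} By Theorem \ref{apriori} and \eqref{L4}, there is $T>0$ such that $u_n^\pm$ is bounded in $L^4([0,T]\times\R)$, in $L^3_TL^6$, and in $L^\infty_TH^s$ for all $s<-\frac14$. Moreover, its high-frequency tails are uniformly small in the first and the last of these spaces.

For each $K$, the equation shows that $\partial_tP_Ku_n^\pm$ is bounded in $L^{4/3}_TL^\infty$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which every $P_Ku_n^\pm$ converges locally uniformly. Then $u_n^\pm$ converges in $C([0,T];\mathcal D')$ and in $L^4_{loc}$ to a solution $u^\pm$ with datum $u_0$ that obeys the same bounds. Since $(u^\pm)^3\in L^1_TL^2$, Duhamel's formula gives $u^\pm\in C([0,T];H^{-1})$. Interpolation gives continuity in $H^s$ for all $s<-\frac14$. This proves (ii).

\emph{The limits differ.} Put $t_k=\sum_{j\ge k}\tau_j\le2/B_k$ and $\delta_k=B_k^{-p_k}$. Fix $k$ with $t_k\le T$, and let $n>k$. Starting from $u_n^\pm$, apply part (b) of Proposition \ref{step} successively to the steps $n-1,n-2,\dots,k$. We obtain a smooth solution $\bar u$ such that, at time $t_k-t_n$,
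$$\|\bar u-\varphi_k^\pm\|_2\le\delta_kB_k^{-2},\qquad\|e^{-x}(u_n^\pm-\bar u)\|_2\le\sum_{j\ge k}e^{-2B_j}\le2e^{-2B_k}.$$
Therefore
$$\|u_n^\pm(t_k-t_n)-\varphi_k^\pm\|_{L^2(-B_k,B_k)}\le\delta_kB_k^{-2}+2e^{-B_k}\le2\delta_kB_k^{-2}.$$
Let $n\to\infty$. By weak lower semicontinuity, the same bound holds for $u^\pm(t_k)-\varphi_k^\pm$. But $\varphi_k^+-\varphi_k^-$ is supported in $[-B_k,B_k]$ and has $L^2$ norm at least $2\delta_k/B_k$. Hence
$$\|u^+(t_k)-u^-(t_k)\|_{L^2(-B_k,B_k)}\ge2\delta_kB_k^{-1}-4\delta_kB_k^{-2}>0 .$$
Since $t_k\downarrow0$, this proves (iii).
\end{proof}

\end{document}
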